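\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gn}{\vec{\mathbb{G}}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hnu}{\hat\nu}
\newcommand{\bth}{\bar\theta}
\newcommand{\pimin}{\pi_{\min}}
\newcommand{\thit}{\tau_{\mathrm{hit}}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}

\title{Exact order and limit law of the minimum stationary value\\ of sparse random directed graphs}
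\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pimin$ be the smallest positive stationary probability of the simple random walk on the directed configuration model with out-degrees at least $2$. For bounded degrees, Cai and Perarnau determined $\pimin$ up to a factor $n^{o(1)}$, and expected that this error could not be made polylogarithmic. We remove the error altogether. If a positive proportion of the vertices have in-degree at most $1$, then $\pimin$ has exact order $n^{-1-1/\theta}$ in probability, where $\theta$ is the root of an explicit equation. For convergent degree distributions we find the asymptotic law of $\pimin$. It is Weibull in the non-lattice case, and a log-periodic factor appears in the lattice case. The hitting time is asymptotic to $1/\pimin$, and the cover time has the same order. We require bounded out-degrees, but only a bounded $(2+\eta)$-th moment of the in-degrees. The results therefore cover random $r$-out digraphs, for which we show that the rescaled minimum is tight but does not converge in distribution.
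\end{abstract}

\section{Introduction}

\subsection{The directed configuration model}

Let $(d_v^-,d_v^+)_{v\in[n]}$ be pairs of non-negative integers with $\sum_v d_v^-=\sum_v d_v^+=m$. Attach $d_v^-$ \emph{heads} and $d_v^+$ \emph{tails} to each vertex $v$. A uniformly random pairing of tails with heads defines a directed multigraph $\Gn$, the \emph{directed configuration model}~\cite{CF04}. The simple random walk on $\Gn$ leaves its current vertex through a uniform tail. In contrast with the undirected case, its stationary distribution $\pi$ cannot be read off the degrees. This paper is about
\[
\pimin=\min\{\pi(v):\pi(v)>0\}.
\]

Cooper and Frieze~\cite{CF12} described $\pi$ for binomial random digraphs above the threshold for strong connectivity. In the sparse setting, Addario-Berry, Balle and Perarnau~\cite{ABP} found $\pimin$ up to a factor $n^{o(1)}$ for random $r$-out digraphs, and traced the small values to long and narrow in-neighbourhoods. For $\Gn$ with bounded degrees, Bordenave, Caputo and Salez~\cite{BCS} proved cutoff, identified the law of a typical stationary value, and asked about the extreme ones. Caputo and Quattropani~\cite{CQ} showed that $n\pimin$ is at worst polylogarithmically small when all degrees are bounded and at least $2$. Cai, Caputo, Perarnau and Quattropani~\cite{CCPQ} treated cutoff, typical values and the largest values of $\pi$ for in-degrees with a bounded $(2+\eta)$-th moment.

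The closest work to ours is by Cai and Perarnau~\cite{CP}. They assumed bounded degrees and out-degrees at least $2$, but allowed in-degrees $0$ and $1$. They proved that with high probability (whp)
\begin{equation}\label{eq:CP}
\pimin=n^{-1-\hat H^-/\phi(a_0)+o(1)},
\end{equation}
where the exponent solves a large deviation problem recalled in Remark~\ref{rem:exp}. They obtained the hitting and cover times to the same precision. To our knowledge these estimates have not been sharpened since. In~\cite[Remark~1.4]{CP}, bounds that are tight up to polylogarithmic factors are judged unlikely, and an error of roughly $(\log n)^{-1/2}$ in the exponent is believed to be unavoidable.

We show that the true fluctuations are much smaller. When the extra exponent in~\eqref{eq:CP} does not vanish, the factor $n^{o(1)}$ is a random variable of order one, and we determine its law. We also drop the assumption that in-degrees are bounded.

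\subsection{Notation and results}

Throughout, the degree sequence satisfies the following condition, which is the one used in~\cite{CCPQ}.
\begin{itemize}
\item[(A)] There are constants $M$ and $\eta>0$ such that $2\le d_v^+\le M$ for all $v$, and $\sum_v(d_v^-)^{2+\eta}\le Mn$.
\end{itemize}
Under (A) the stationary distribution is whp unique (see Theorem~\ref{thm:mix}). When it is not, the quantities that depend on it may be defined arbitrarily. Our most precise results also assume
\begin{itemize}
\item[(B)] $\liminf_{n\to\infty} n^{-1}|\{v:d_v^-\le1\}|>0$.
\end{itemize}

Let $n_{k,\ell}$ be the number of vertices with in-degree $k$ and out-degree $\ell$. Let $(\xi,\zeta)$ have the \emph{out-size-biased law} $\PP(\xi=k,\zeta=\ell)=\ell n_{k,\ell}/m$, and let $s$ be the survival probability of a branching process with offspring $\xi$. Given $(\xi,\zeta)$, let $\xi'$ be binomial with parameters $\xi$ and $s$. Write $(\xi^*,\zeta^*)$ for $(\xi',\zeta)$ conditioned on $\xi'\ge1$, an event of probability $s$. With the convention $0^0=1$, set
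\[
p_\ell=\PP(\xi^*=1,\zeta^*=\ell)=\frac1m\sum_{k\ge1}k(1-s)^{k-1}\ell\, n_{k,\ell},\qquad \hnu=\sum_\ell p_\ell .
\]
We have $\hnu<1$, and we define $\theta>0$ by
\begin{equation}\label{eq:theta}
\sum_{\ell=2}^M p_\ell\,\ell^{\theta}=1 .
\end{equation}
If $\hnu=0$ we put $\theta=\infty$ and $1/\theta=0$. All these parameters depend on $n$.

For positive random variables we write $Z_n=O_\PP(z_n)$ if $Z_n/z_n$ is tight, and $Z_n=\Theta_\PP(z_n)$ if $z_n/Z_n$ is tight as well. The first theorem does not assume that the degree distribution converges.

\begin{thm}\label{thm:main}
Assume \textup{(A)}.
\begin{enumerate}[\upshape(i)]
\item If \textup{(B)} holds, then $\pimin=\Theta_\PP(n^{-1-1/\theta})$.
\item In all cases $\pimin=O_\PP(n^{-1-1/\theta})$, and there is a constant $C$ such that whp $\pimin\ge n^{-1-1/\theta}\log^{-C}n$.
\end{enumerate}
\end{thm}

For the limit law, assume (A) and (B), and suppose that $(\xi^*,\zeta^*)$ converges in distribution to some $(\bar\xi,\bar\zeta)$. This is so whenever the empirical degree distribution converges. Let $\bar p_\ell$ and $\bth\in(0,\infty)$ be the limits of $p_\ell$ and $\theta$. The additive group generated by $\{\log\ell:\bar p_\ell>0\}$ is either dense in $\mathbb R$, the \emph{non-lattice case}, or equal to $(\log r)\mathbb Z$ for some $r>1$, the \emph{lattice case}. Our last condition is the following.
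\begin{itemize}
\item[(C)] $(\xi^*,\zeta^*)$ converges in distribution. In the lattice case, for all large $n$, every $\ell$ with $p_\ell>0$ is a power of $r$.
\end{itemize}

Two objects enter the limit. The first is the mean-one martingale limit $\bar W$ constructed in Section~\ref{sec:W}. It satisfies $\bar W=\bar\zeta^{-1}(\bar W_1+\dots+\bar W_{\bar\xi})$, where the $\bar W_i$ are independent copies of $\bar W$, independent of $(\bar\xi,\bar\zeta)$. The second is the function given recursively by
\begin{equation}\label{eq:Fbar}
\bar F(y)=\sum_\ell\frac{\bar p_\ell}{\ell}\quad(0<y\le1),\qquad
\bar F(y)=\sum_\ell\frac{\bar p_\ell}{\ell}\Big(1-\big(1-\bar F(y/\ell)\big)^\ell\Big)\quad(y>1).
\end{equation}
We will see that $y^{\bth}\bar F(y)$ tends to some $\kappa\in(0,\infty)$ as $y\to\infty$, where $y$ runs through powers of $r$ in the lattice case. Define
\[
\chi(y)=\begin{cases}\kappa&\text{(non-lattice)},\\ \kappa\,\big(y\,r^{-\lceil\log_r y\rceil}\big)^{\bth}&\text{(lattice)},\end{cases}
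\qquad
\Psi(y)=\E\big[\bar W^{-\bth}\chi(\bar W/y);\ \bar\xi\ge2\big].
\]

\begin{thm}\label{thm:law}
Assume \textup{(A)}, \textup{(B)} and \textup{(C)}. The function $\Psi$ is positive, finite and continuous, and for every $x>0$,
\[
\PP\big((sm)^{1+1/\theta}\pimin>x\big)=\exp\Big(-x^{\bth}\,\Psi\big(x(sm)^{-1/\theta}\big)\Big)+o(1).
\]
In the non-lattice case $\Psi$ is constant, so $(sm)^{1+1/\theta}\pimin$ converges to a Weibull law of shape $\bth$. In the lattice case $\Psi(ry)=\Psi(y)$ for all $y$.
\end{thm}

\begin{rem}[The exponent]\label{rem:exp}
Let $\tilde\zeta$ have law $(p_\ell/\hnu)_\ell$, let $\Lambda(t)=\log\E\tilde\zeta^{\,t}$, and let $I$ be the Legendre transform of $\Lambda$. The exponent in~\eqref{eq:CP} is defined by
\[
\phi(a_0)/\hat H^-=\min_{z>0}\,(|\log\hnu|+I(z))/z .
\]
Equation~\eqref{eq:theta} says that $\Lambda(\theta)=|\log\hnu|$. Hence $|\log\hnu|+I(z)\ge\theta z$, with equality at $z=\Lambda'(\theta)$, and so $\hat H^-/\phi(a_0)=1/\theta$. Thus Theorem~\ref{thm:main}(ii) contains~\eqref{eq:CP}, and it contradicts the expectation in~\cite[Remark~1.4]{CP} for every degree sequence considered there.
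\end{rem}

\begin{rem}[Sharpness]
By Theorem~\ref{thm:law}, tightness in Theorem~\ref{thm:main}(i) cannot be replaced by whp bounds with fixed constants. Condition (B) holds exactly when $1/\theta$ stays bounded away from $0$ (Lemma~\ref{lem:par}). Without it the logarithm in Theorem~\ref{thm:main}(ii) is needed: if half of the vertices have degrees $(2,3)$ and half have degrees $(3,2)$, then $\theta=\infty$ and $n\pimin$ has order $(\log n)^{1-\log_23}$ by~\cite{CQ}. We do not determine the power of the logarithm when (B) fails.
\end{rem}

\begin{rem}[Oscillations]
The periodic factor cannot be removed in general. In Corollary~\ref{cor:rout} we show that $\Psi$ is not constant for random $r$-out digraphs.
\end{rem}

Let $\cV_0$ be the support of $\pi$ and let $\tau_v$ be the first time $t\ge0$ at which the walk is at $v$. Write $\mathbf P_u$ and $\mathbf E_u$ for the law of the walk started at $u$, with the graph fixed. The \emph{hitting time} and the \emph{cover time} are
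\[
\thit=\max_{u\in[n],\,v\in\cV_0}\mathbf E_u\tau_v,\qquad \tcov=\max_{u\in[n]}\mathbf E_u\max_{v\in\cV_0}\tau_v .
\]

\begin{thm}\label{thm:hit}
Assume \textup{(A)} and \textup{(B)}. Then $\thit\,\pimin\to1$ in probability, and both $\thit$ and $\tcov$ are $\Theta_\PP(n^{1+1/\theta})$.
\end{thm}

In the non-lattice case of Theorem~\ref{thm:law}, it follows that $\thit/(sm)^{1+1/\theta}$ has a Fr\'echet limit.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the constants in (A), and on the one in (B) when it is assumed. We take $n$ large whenever needed. By (A), $2n\le m\le Mn$, and the maximum in-degree $\Delta$ satisfies $\Delta^2\le n^{1-c}$.

\section{Outline of the proof}

Repeatedly deleting vertices of in-degree $0$ leaves $\pi$ unchanged and produces another configuration model. So we may assume that all in-degrees are positive. Call a vertex \emph{thin} if its in-degree is $1$, and a \emph{junction} otherwise. The thin vertices of positive mass form trees, which we call \emph{bushes}, each hanging from a tail of a junction. Inside a bush the stationarity equations can be solved exactly. The smallest value of $m\pi$ in the bush of a tail $a$ is
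\[
Y_a/Q_a ,
\]
where $Y_a$ is $m$ times the stationary flow through $a$, and $Q_a$ is the largest product of out-degrees along a branch.

The variable $Q_a$ has an upper tail of order $y^{-\theta}$. This comes from a renewal equation, which sums over all lengths of the branch at once. The argument of~\cite{CP} instead applies Cram\'er's theorem at each fixed length. On the other hand, a junction has at least two incoming edges, and $Y_a$ is small only if both carry little flow. We show that $\PP(Y_a\le y)$ is at most of order $y^{3\theta/2}$. Hence the minimum is attained where $Q_a$ has order $n^{1/\theta}$ and $Y_a$ has order one, and in that range $Y_a$ is well approximated by a martingale limit.

The main difficulty is that the bound on the lower tail of $Y_a$ is needed down to probabilities $o(1/n)$. For this we grow the in-neighbourhood in a balanced way until it has $\log^3n$ free heads (Lemma~\ref{lem:bal}). We then prove by a switching argument that so many heads cannot all receive little flow (Lemma~\ref{lem:switch}). This takes the place of the analysis of out-neighbourhoods in~\cite{CP,CQ}.

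Section~\ref{sec:BP} contains the estimates on trees. Section~\ref{sec:graph} carries out the reduction and compares bushes with branching processes. Theorems~\ref{thm:main} and~\ref{thm:law} are proved in Section~\ref{sec:stat}, and Theorem~\ref{thm:hit} in Section~\ref{sec:app}. The only result on random digraphs that we import is the mixing bound of~\cite{CCPQ}.

\section{Marked branching processes}\label{sec:BP}

\subsection{The parameters}

Let $G(z)=\E z^\xi$ and $q=1-s$, so that $G(q)=q$ and $G'(q)=\hnu$.

\begin{lemma}\label{lem:par}
Under \textup{(A)} we have $s\ge c$, $\hnu\le1-c$ and $\theta\ge c$. Condition \textup{(B)} holds if and only if $\limsup\theta<\infty$.
\end{lemma}

\begin{proof}
By (A), $\E\xi\ge2$ and $\E\xi^2\le M^2$. Since $\E[\xi;\xi\ge2]\ge1$, the Cauchy--Schwarz inequality gives $\PP(\xi\ge2)\ge M^{-2}$. From $s>0$ and $1-s=G(1-s)\le1-2s+M^2s^2/2$ we get $s\ge2M^{-2}$. Next, $s(1-\hnu)=\PP(\xi'\ge2)\ge s^2\PP(\xi\ge2)$, so $\hnu\le1-c$. By~\eqref{eq:theta}, $\hnu2^\theta\le1\le\hnu M^\theta$ when $\hnu>0$. Thus $\theta\ge c$, and $\theta$ is bounded exactly when $\hnu$ is bounded away from $0$.

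Under (B), either $\hnu\ge\PP(\xi=1)\ge c$, or $q\ge\PP(\xi=0)\ge c$. In the second case $\hnu\ge q^K\PP(1\le\xi\le K)\ge c$ for a large constant $K$. Conversely, suppose that $\PP(\xi\le1)\to0$ along a subsequence. Then $q\le\PP(\xi\le1)+q^2$ forces $q\to0$, and $\hnu\le\PP(\xi=1)+q\,\E\xi\to0$.
\end{proof}

In the rest of this section $(\xi,\zeta)$ is any integer-valued pair whose law is \emph{admissible}, meaning that
\[
\xi\ge1,\qquad 2\le\zeta\le M,\qquad \E[\xi/\zeta]=1,\qquad \E\xi^2\le M^2 .
\]
The laws of $(\xi^*,\zeta^*)$ and $(\bar\xi,\bar\zeta)$ are admissible after enlarging $M$. For an admissible law we have $s=1$ and $p_\ell=\PP(\xi=1,\zeta=\ell)$, and the proof above gives $\hnu\le1-c$ and $\theta\ge c$.

\subsection{A balanced exploration}

Fix an integer $\omega\ge3$. Consider a set of \emph{active items}, each with a real \emph{level}, starting with two items at level $0$. A step removes an item of lowest level, say $y$, and has one of three outcomes:
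\begin{itemize}
\item an \emph{$\ell$-step}, where $2\le\ell\le M$, adds one item at level $y+\log\ell$;
\item a \emph{split} adds two items at level $y+\log M$;
\item a \emph{loss} adds nothing.
\end{itemize}
We stop when there are $\omega$ items, and let $U$ be the highest level at that moment. Let $L_i$ be the sum of $\log\ell$ over the $\ell$-steps between the $(i-1)$-th and the $i$-th split. Put $u_\omega=(2\log\omega+3)\log M$.

\begin{lemma}\label{lem:bal}
For $j\in\{1,2\}$ let $\Sigma_j=\sum_{i=1}^{\omega-j}L_i/(i+j-1)$.
\begin{enumerate}[\upshape(a)]
\item If there is no loss, then $U\le u_\omega+\Sigma_2$. If there is exactly one loss, then $U\le u_\omega+\Sigma_1$.
\item Take an infinite sequence of independent outcomes, each an $\ell$-step with probability $p_\ell$ and a split with probability $1-\hnu$. Then the $L_i$ are independent copies of a variable $L$, and for all $z\ge0$,
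\[
\PP(L>z/\theta)\le e^{-z},\qquad \PP(\Sigma_j>z/\theta)\le(\omega e^{-z})^j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction, the active levels always lie within $\log M$ of each other. We follow their mean. When there are $k$ items, an $\ell$-step raises the mean by $(\log\ell)/k$, a split by at most $2\log M/(k+1)$, and a loss by at most $\log M$. Without a loss there is one split for each $k=2,\dots,\omega-1$, and the steps counted in $L_i$ are taken with $i+1$ items. With one loss there is one more split, and those steps are taken with at least $i$ items. Adding the increments proves both bounds.

(b) If $\theta=\infty$ then $L=0$. Otherwise $\PP(L>y)\le e^{-\theta y}$ is trivial for $y<0$. For $y\ge0$ it follows by induction from~\eqref{eq:theta} and $\PP(L>y)=\sum_\ell p_\ell\PP(L>y-\log\ell)$. So $\theta\Sigma_j$ is stochastically dominated by $\sum_{k=j}^\omega E_k/k$, with $E_k$ independent standard exponentials. By R\'enyi's representation, this sum has the law of the $j$-th largest of $\omega$ independent standard exponentials. A union bound completes the proof.
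\end{proof}

\subsection{The martingale limit}\label{sec:W}

Consider a tree in which each node carries an independent copy of $(\xi,\zeta)$ and has $\xi$ children. The root has weight $1$, and the weight of a child is the weight of its parent divided by the parent's $\zeta$. The total weight $W^{(h)}$ of generation $h$ is a mean-one martingale. Its limit $W$ satisfies
\begin{equation}\label{eq:W}
W=\zeta^{-1}(W_1+\dots+W_\xi),
\end{equation}
where $(\xi,\zeta)$ is the pair at the root and $W_1,W_2,\dots$ are independent copies of $W$. This martingale was used in~\cite{BCS} to describe typical stationary values. For a fixed law, continuity and negative moments of such limits are classical~\cite{BG,Liu}. We give short proofs, since our law varies with $n$.

Put $\beta=\E[\xi^2/\zeta^2]$, $\rho=\E[\xi/\zeta^2]\le1/2$, and
\begin{equation}\label{eq:mu}
\mu_h=\beta\rho^{h-1}+(\beta-\rho)\sum_{j=1}^{h-1}\rho^{j-1}\qquad(h\ge1).
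\end{equation}

\begin{lemma}\label{lem:W}
\begin{enumerate}[\upshape(a)]
\item We have $\E W=1$, $\E(W^{(h)})^2=\mu_h\le\E W^2\le C$, and $\E(W-W^{(h)})^2=\E W^2-\mu_h\le C2^{-h}$.
\item If $\theta$ is bounded by a constant, then $\PP(W_1+W_2\le y)\le Cy^{3\theta/2}$ for all $y>0$.
\item Suppose that a sequence of admissible laws converges to that of $(\bar\xi,\bar\zeta)$, and that $\bth<\infty$. Then $(\xi,W)$ converges in distribution to $(\bar\xi,\bar W)$, and $\bar W$ has no atoms. In particular, $\sup_w\PP(|W-w|\le\varepsilon_n)\to0$ whenever $\varepsilon_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The squared weights in generation $h$ have expected sum $\rho^h$. Therefore $\E(W^{(h+1)}-W^{(h)})^2=(\beta-1)\rho^h=\mu_{h+1}-\mu_h$, while $\E(W^{(1)})^2=\beta=\mu_1$.

(b) We may assume that $y$ is small. By (a) and the Paley--Zygmund inequality, $\PP(W>1/2)\ge c$. Run the balanced exploration on two independent trees, starting from their roots. A node with $\xi=1$ gives a $\zeta$-step. A node with $\xi\ge2$ gives a split, and we keep its first two children. The weight of an active node at level $u$ is at least $e^{-u}$. So $W_1+W_2\ge e^{-U}\max_{i\le\omega}W_i'$, where the $W_i'$ are independent copies of $W$. By Lemma~\ref{lem:bal},
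\[
\PP(W_1+W_2\le y)\le\PP\big(U>\log(1/2y)\big)+(1-c)^\omega\le\omega^2(2ye^{u_\omega})^{2\theta}+(1-c)^\omega .
\]
With $\omega=\lceil C\log(1/y)\rceil$ this is at most $Cy^{2\theta}\log^C(1/y)$.

(c) For fixed $h$ the pair $(\xi,W^{(h)})$ converges in distribution, and (a) lets us send $h$ to infinity. By (b), $\bar W>0$ almost surely. Suppose that $\bar W$ has atoms, and let $w$ be one of maximal mass $\gamma$. No sum $\bar W_1+\dots+\bar W_k$ has an atom heavier than $\gamma$. Hence~\eqref{eq:W} forces $\PP(\bar W=\ell w)=\gamma$ whenever $\bar p_\ell>0$. Iterating gives infinitely many atoms of mass $\gamma$, which is impossible.
\end{proof}

\subsection{The lightest branch of a subcritical tree}

Assume $\hnu>0$, and put $\alpha_\ell=p_\ell/\ell$ and $\alpha=\sum_\ell\alpha_\ell\le1/2$. Let $\cT$ be the branching tree in which a node has $\ell$ children with probability $\alpha_\ell$, for $2\le\ell\le M$, and is a leaf otherwise. Its mean offspring is $\hnu\le1-c$. If $|\cT|>k$, then the first $k$ nodes explored have at least $k$ children in total. So Hoeffding's inequality gives
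\begin{equation}\label{eq:size}
\PP(|\cT|>k)\le e^{-ck}\qquad(k\in\mathbb N).
\end{equation}
To each non-leaf node of a finite tree $\mathbf t$ assign the product of the offspring numbers of its strict ancestors. Let $Q(\mathbf t)$ be the largest of these products, with $Q(\mathbf t)=0$ if the root is a leaf. Set $F(y)=\PP(Q(\cT)\ge y)$ and $g(y)=y^\theta F(y)$. Then $F=\alpha$ on $(0,1]$, and
\begin{equation}\label{eq:F}
F(y)=\sum_\ell\alpha_\ell\Big(1-\big(1-F(y/\ell)\big)^\ell\Big)\qquad(y>1),
\end{equation}
as in~\eqref{eq:Fbar}. For a fixed law, power tails of such maxima were established in great generality by Jelenkovi\'c and Olvera-Cravioto~\cite{JO}. We need versions that are uniform in the law.

\begin{lemma}\label{lem:Q}
\begin{enumerate}[\upshape(a)]
\item We have $g(y)\le1$ for $y>0$, and $g(y)\ge cM^{-2\theta}$ for $y\ge1$.
\item Let $\varepsilon>0$ and $\cR=\{2\le\ell\le M:\alpha_\ell\le\varepsilon\}$. Let $R$ be the event that some node of $\cT$ has its offspring number in $\cR$. For $y\ge1$,
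\[
\PP(Q(\cT)\ge y,\ R)\le C\varepsilon M^\theta y^{-\theta}\log(2y).
\]
\item Suppose that a sequence of admissible laws converges, that $\bth<\infty$, and that the lattice requirement of \textup{(C)} holds. Then $\kappa$ exists and is positive, and $\sup_{y\ge y_n}|g(y)-\chi(y)|\to0$ whenever $y_n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tilde p_\ell=p_\ell\ell^\theta$. By~\eqref{eq:theta} these numbers sum to $1$.

(a) From $1-(1-z)^\ell\le\ell z$ we get $g(y)\le\sum_\ell\tilde p_\ell\, g(y/\ell)$ for $y>1$. So $g\le1$ by induction on $\lceil\log_2y\rceil$.

For the lower bound, $1=\sum_\ell\alpha_\ell\ell^{1+\theta}\le\alpha M^{1+\theta}$, so $g\ge M^{-1-2\theta}$ on $[1/M,1]$. If $2^j<y\le2^{j+1}$ with $j\ge0$, then $y/\ell\in[1/M,2^j]$ and $F(y/\ell)\le\varepsilon_j:=\min\{1/2,(M2^{-j})^\theta\}$. Using $1-(1-z)^\ell\ge\ell z(1-z)^{\ell-1}$ in~\eqref{eq:F}, we obtain
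\[
\inf_{[1/M,\,2^{j+1}]}g\ \ge\ (1-\varepsilon_j)^M\inf_{[1/M,\,2^{j}]}g .
\]
Since $\theta\ge c$, the product of the factors $(1-\varepsilon_j)^M$ is at least $c$.

(b) Call the probability $D(y)$. We have $\PP(R)\le M\varepsilon\,\E|\cT|\le C\varepsilon$, so $y^\theta D(y)\le C\varepsilon$ for $y\le1$. Let $y>1$ and suppose that the root has $\ell$ children. Then one of their subtrees has $Q\ge y/\ell$. The node witnessing $R$ lies in that subtree, or is the root, or lies in another subtree. Hence
\[
D(y)\le\sum_\ell p_\ell\Big(D(y/\ell)+F(y/\ell)\big(\ind_{\ell\in\cR}+M\PP(R)\big)\Big).
\]
By (a), $y^\theta D(y)\le\max_\ell(y/\ell)^\theta D(y/\ell)+C\varepsilon M^\theta$. Now iterate at most $\lceil\log_2y\rceil$ times.

(c) By~\eqref{eq:F} and (a), for $y>1$,
\begin{equation}\label{eq:ren}
g(y)=\sum_\ell\tilde p_\ell\, g(y/\ell)-\psi(y),\qquad 0\le\psi(y)\le y^\theta\sum_\ell\alpha_\ell\binom\ell2F(y/\ell)^2\le Cy^{-\theta}.
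\end{equation}
First consider the limit law, and its function $\bar g$. By~\eqref{eq:ren}, $t\mapsto\bar g(e^t)\ind_{t>0}$ is a bounded solution of a renewal equation whose step is $\log\ell$ with probability $\bar p_\ell\ell^{\bth}$. The forcing term is bounded and decays exponentially. It is continuous outside a discrete set, because $Q$ is integer-valued. So it is directly Riemann integrable. By the key renewal theorem~\cite[Section~XI.1]{Feller}, $\bar g(y)$ has a limit $\kappa$, taken along powers of $r$ in the lattice case. By (a), $\kappa>0$. In the lattice case the positive values of $Q$ are powers of $r$, so $\bar F(y)=\bar F(r^{\lceil\log_ry\rceil})$. In both cases $\bar g(y)-\chi(y)\to0$ as $y\to\infty$.

Now return to the $n$-th law. If $p_\ell>0$ then $\chi(y/\ell)=\chi(y)$. So~\eqref{eq:ren} gives $|g-\chi|(y)\le\max_\ell|g-\chi|(y/\ell)+Cy^{-\theta}$. Fix $y_0\ge1$ and iterate until the argument is at most $y_0$. The errors are bounded by a geometric series, and
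\[
\sup_{y\ge y_0}|g-\chi|\le\sup_{[y_0/M,\,y_0]}|g-\chi|+Cy_0^{-c}.
\]
By~\eqref{eq:F}, $g\to\bar g$ uniformly on $[y_0/M,y_0]$. Let $n\to\infty$ and then $y_0\to\infty$.
\end{proof}

\section{Exploring the random directed graph}\label{sec:graph}

We reveal the pairing one pair at a time, choosing an unpaired half-edge according to what has been seen so far and giving it a uniform unpaired partner. Given the revealed partial pairing $\sigma_0$, the remaining half-edges are paired uniformly. We write $\PP(\,\cdot\mid\sigma_0)$ for this conditional law.

\subsection{Removing vertices of in-degree zero}

Delete a vertex of in-degree $0$ together with its outgoing edges, and repeat for as long as possible. Call what remains the \emph{core}. No edge leaves the core, and the deleted vertices span no directed cycle. So the walk enters the core within $n$ steps and stays there. In particular, $\Gn$ and its core have the same stationary distributions, and their hitting and cover times differ by at most $n$.

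\begin{prop}\label{prop:core}
Given the deleted edges, the core is a directed configuration model. Whp it has $m^\circ=sm+O(n^{2/3})$ edges, and its out-size-biased law gives each pair $(k,\ell)$ the mass $\PP(\xi^*=k,\zeta^*=\ell)+O(n^{-1/3})$.
\end{prop}

\begin{proof}
The deletion can be performed by revealing only the partners of tails of deleted vertices. This proves the first claim.

For the second we use random labels, as Janson and Luczak~\cite{JL} did for the $k$-core. Give the heads independent uniform labels in $[0,1]$, and always pair the next tail with the unpaired head of smallest label. Let $N(y)$ be the number of heads with label at most $y$. Let $D(y)$ be the number of tails at vertices all of whose heads have label at most $y$. The process ends at the first $y^\circ\ge0$ with $D(y^\circ)\le N(y^\circ)$, having paired exactly the heads with label at most $y^\circ$.

Apply Hoeffding's inequality at the points $i/n$, and use monotonicity and $G'\le C$ in between. This shows that whp
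\[
|N(y)-my|+|D(y)-mG(y)|\le n^{3/5}\qquad\text{for all }y\in[0,1].
\]
By convexity and Lemma~\ref{lem:par}, $G(y)-y\ge c(q-y)$ for $y\le q$. Since $G''\le C$, we also have $G(y)-y\le-cn^{-1/3}$ at $y=q+n^{-1/3}$. Thus whp $|y^\circ-q|\le n^{-1/3}$, and only $O(n^{2/3})$ labels lie between $q$ and $y^\circ$. This gives the estimate for $m^\circ=m-N(y^\circ)$.

It also shows that, for all but $O(n^{2/3})$ vertices $v$, the number of remaining heads is the number of heads with label above $q$. The latter numbers are independent binomials with parameters $d_v^-$ and $s$. By Hoeffding's inequality and a union bound, whp for all $k\ge1$ and $\ell$ the core has $(m/\ell)\PP(\xi'=k,\zeta=\ell)+O(n^{2/3})$ vertices of degrees $(k,\ell)$.
\end{proof}

\begin{cor}\label{cor:red}
It suffices to prove Theorems~\ref{thm:main}, \ref{thm:law} and~\ref{thm:hit} when all in-degrees are positive.
\end{cor}

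\begin{proof}
Condition on a core degree sequence as in Proposition~\ref{prop:core}. It has at least $cn$ vertices, so it satisfies (A) with a larger $M$. It inherits (B), since then $\hnu\ge c$. It also inherits (C), with the same limit. For the lattice requirement, note that nothing is deleted if $q=0$, while if $q>0$ then $p_\ell>0$ for every out-degree $\ell$ present in the core.

Let $\theta^\circ$ be the exponent of the core and let $t_n=\frac1{10}\log_Mn$. For $t\le t_n$, the function $\Phi(t)=\sum_\ell p_\ell\ell^t$ differs by $O(n^{-1/5})$ from its analogue for the core. Both functions satisfy $\Phi(t+u)\ge2^u\Phi(t)$ for $u\ge0$. Hence $|\theta-\theta^\circ|=O(n^{-1/5})$ if $\min(\theta,\theta^\circ)\le t_n$. Otherwise $n^{1/\theta}$ and $n^{1/\theta^\circ}$ both lie in $[1,M^{10}]$. So these two quantities always have the same order. Under (B) we get more precisely
\[
m^\circ\sim sm,\qquad (m^\circ)^{1/\theta^\circ}\sim(sm)^{1/\theta}.
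\]
The formula in Theorem~\ref{thm:law} is insensitive to such factors $1+o(1)$. Indeed, its left side is monotone in $x$, and $t\mapsto\Psi(e^t)$ is continuous and periodic. Finally, under (B) we have $n=o(n^{1+1/\theta})$, so the time needed to enter the core is negligible.
\end{proof}

From here until the end of Section~\ref{sec:hit}, \emph{all in-degrees are positive}. Then $s=1$, the law of $(\xi,\zeta)$ is admissible, and $\alpha_\ell=n_{1,\ell}/m$.

\subsection{Junctions and bushes}

Recall that a vertex is thin if it has in-degree $1$ and a junction otherwise. Junctions own $(1-\hnu)m\ge cn$ tails and at least $m/2$ heads.

From a thin vertex $v$, follow incoming edges backwards. If no junction is ever met, we run into a cycle of thin vertices. Since out-degrees are at least $2$, stationarity forces $\pi=0$ on that cycle, and so $\pi(v)=0$. Otherwise let $b(v)$ be the first junction met, and let $\Pi_v$ be the product of the out-degrees of the vertices strictly between $b(v)$ and $v$. Then
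\begin{equation}\label{eq:factor}
m\pi(v)=Y_{b(v)}/\Pi_v,\qquad\text{where } Y_b=m\pi(b)/d_b^+ .
\end{equation}
Call $v$ \emph{short} if it is thin, $b(v)$ exists, and the path from $b(v)$ to $v$ has at most $\log^2n$ edges. Revealing this path pairs no head of $b(v)$.

\begin{lemma}\label{lem:path}
For every thin $v$, every set $J$ of junctions and every function $\varphi\ge0$,
\[
\E\big[\varphi(\Pi_v);\ v\text{ is short},\ b(v)\in J\big]\le C\,\frac{|J|}{n}\,\E\varphi(e^L),
\]
where $L$ is as in Lemma~\ref{lem:bal}.
\end{lemma}

\begin{proof}
Let $i<\log^2n$. The backward path meets thin vertices of out-degrees $\ell_1,\dots,\ell_i$ and then $J$ with probability at most $(1+o(1))p_{\ell_1}\cdots p_{\ell_i}M|J|/m$. In the definition of $L$, the same sequence followed by a split has probability $p_{\ell_1}\cdots p_{\ell_i}(1-\hnu)$.
\end{proof}

The \emph{bush} of a tail $a$ at a junction is the set of thin vertices whose backward path ends with $a$. To reveal it, pair $a$, and then recursively pair all tails of each thin vertex found. The tails so paired are the nodes of a plane tree, the \emph{shape} of the bush. A tail has $\ell$ children if it leads to a thin vertex of out-degree $\ell$, and it is a leaf if it leads to a junction. Different bushes are disjoint. Let $Q_a$ be the value of $Q$ on the shape. If the bush is non-empty, then $Q_a$ is the maximum of $\Pi_v$ over it.

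A shape is \emph{regular} if it has at most $\log^2n$ nodes and each of its non-zero offspring numbers $\ell$ satisfies $\alpha_\ell>n^{-1/2}$. By~\eqref{eq:size} and Lemma~\ref{lem:Q}(a,b),
\begin{equation}\label{eq:reg}
\PP\big(Q(\cT)\ge y,\ \cT\text{ is not regular}\big)=o(F(y))\qquad\text{if }M^\theta\le n^{1/10}\text{ and }1\le y\le n^{2/\theta}.
\end{equation}

\begin{lemma}\label{lem:bush}
Fix $k$. Let $a_1,\dots,a_k$ be distinct tails at junctions, and let $\mathbf t_1,\dots,\mathbf t_k$ be shapes with at most $\log^2n$ nodes each.
\begin{enumerate}[\upshape(a)]
\item The probability that the bush of $a_i$ has shape $\mathbf t_i$ for all $i$ is at most $(1+o(1))\prod_i\PP(\cT=\mathbf t_i)$. If the shapes are regular, it is also at least $(1-o(1))\prod_i\PP(\cT=\mathbf t_i)$. The errors are uniform.
\item Given these shapes, with probability $1-O(n^{-1/2})$ the revealed pairs use no head of the junctions owning $a_1,\dots,a_k$.
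\item Whp all shapes in $\Gn$ have at most $\log^2n$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $O(\log^2n)$ pairs are revealed. At each step there are $m-O(\log^2n)$ unpaired heads. Among them, between $\alpha_\ell m-O(\log^2n)$ and $\alpha_\ell m$ belong to thin vertices of out-degree $\ell$. The same holds for junctions, with $1-\alpha$ in place of $\alpha_\ell$. Multiplying gives (a), with relative error $O(n^{-1/2}\log^4n)$.

Given the shapes, the heads paired with the leaves are a uniform sample without replacement from the heads of junctions. So the probability of failure in (b) is $O(\Delta\log^2n/m)$.

For (c), apply the upper comparison to the first $\lfloor\log^2n\rfloor$ pairs of a bush, and use~\eqref{eq:size} and a union bound.
\end{proof}

\section{Stationary distributions}\label{sec:stat}

Let $P$ be the transition matrix of the walk. We use the following result.

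\begin{thm}[{Cai, Caputo, Perarnau and Quattropani~\cite[Section~1.2 and Theorem~1.1]{CCPQ}}]\label{thm:mix}
Assume \textup{(A)} and let $\mathrm H=m^{-1}\sum_vd_v^-\log d_v^+$. Whp the stationary distribution is unique, and for each fixed $\gamma>1$,
\[
\max_u\big\|P^{\lfloor\gamma\log n/\mathrm H\rfloor}(u,\cdot)-\pi\big\|_{\mathrm{TV}}\to0\quad\text{in probability.}
\]
\end{thm}

Throughout this section $T=\lceil\log^3n\rceil$. A partial pairing is \emph{small} if it has at most $T$ pairs.

\subsection{Flows on heads}

Let $\cE^-(v)$ be the set of heads of $v$. For a head $f$, let $u(f)$ be the vertex owning the tail paired with $f$, and define the \emph{flow} $X(f)=m\pi(u(f))/d^+_{u(f)}$. Stationarity gives
\begin{equation}\label{eq:flow}
m\pi(v)=\sum_{f\in\cE^-(v)}X(f),\qquad X(f)=\frac1{d^+_{u(f)}}\sum_{f'\in\cE^-(u(f))}X(f'),\qquad\sum_fX(f)=m .
\end{equation}
Let $X_0\equiv1$ and $X_{t+1}(f)=(d^+_{u(f)})^{-1}\sum_{f'\in\cE^-(u(f))}X_t(f')$. Start the walk at the vertex of a uniform head $f_0$, and let $f_t$ be the head it traverses at step $t$. Then $X_t(f)/m$ is the probability that $f_t=f$.

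The next lemma is a conditional and quantitative form of a two-walk computation from~\cite{BCS}.

\begin{lemma}\label{lem:L2}
Let $\sigma_0$ be small and let $f$ be a head unpaired in $\sigma_0$. For $1\le h\le t\le T$,
\[
\E[X_h(f)X_t(f)\mid\sigma_0]=\mu_h+O(n^{-c}).
\]
\end{lemma}

\begin{proof}
The left side equals $m^2\,\PP(f_t=f=f'_h\mid\sigma_0)$, where the two walks are independent given the graph. Generate first $f_0,\dots,f_t$ and then $f_0',\dots,f'_h$, pairing each tail when it is first used. A \emph{draw} is the choice of $f_0$, of $f_0'$, or of the partner of a new tail. Let $S$ consist of the vertex of $f$ and the vertices touched by $\sigma_0$. A draw is a \emph{collision} if it returns a head at a vertex that is in $S$ or has already been visited. Given the past, a draw is a collision with probability at most $\varepsilon=10T\Delta/m$, and it returns $f$ with probability at most $2/m$.

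On the event $\{f_t=f=f_h'\}$, the first walk pairs some tail with $f$, and this is a collision. The second walk also has a collision, as otherwise it would only visit new vertices. The probability of a draw of $f$ together with two further collisions is $O(T^3\varepsilon^2/m)=O(n^{-2-c})$. So we may restrict to the case where each walk has exactly one collision.

In that case the first walk visits distinct vertices $v_0,\dots,v_{i-1}$ outside $S$ and then draws $f$. It cannot return to $v_{i-1}$ without another collision, so $i=t$. The second walk must reach $v_{t-1}$, and no revealed edge enters $\{v_0,\dots,v_{t-1}\}$ from outside. So its collision is on this path, and from then on it must follow the path. Thus, for some $1\le j\le h$, it joins at $v_{t-j}$ at its own time $h-j$. If $j=h$ this is its initial draw, and every head of $v_{t-j}$ is available. If $j<h$ then $t-j\ge1$, and exactly one head of $v_{t-j}$ is already paired.

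Let $w_0,\dots,w_{t-1},w'_0,w_1',\dots$ be independent vertices with law $d_v^-/m$. After multiplication by $m^2$, the trajectories just described have total probability
\[
\big(1+O(T^2/n)\big)\sum_{j=1}^h\E\Big[\ind_{A_j}\,\big(d^-_{w_{t-j}}-\ind_{j<h}\big)\prod_{i=t-j}^{t-1}\frac1{d^+_{w_i}}\Big],
\]
where $A_j$ is the event that $w_0,\dots,w_{t-1},w'_0,\dots,w'_{h-j-1}$ are distinct and outside $S$. We have $\PP(A_j^c)\le2T\varepsilon$. So dropping the indicators $\ind_{A_j}$ changes the sum by at most $2T^2\varepsilon\Delta=O(n^{-c})$. Since $\E[d^-_{w_0}/d^+_{w_0}]=\beta$ and $\E[1/d^+_{w_0}]=\rho$, the sum then equals~\eqref{eq:mu}.
\end{proof}

Let $\cG$ be the event that the following three properties hold:
\begin{itemize}
\item[(G1)] $\pi$ is unique, and $\max_u\|P^t(u,\cdot)-\pi\|_{\mathrm{TV}}\le2^{-\lfloor t/\lceil3\log n\rceil\rfloor}$ for all $t$;
\item[(G2)] $\sum_fX(f)^2\le m\log n$;
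\item[(G3)] every bush has a shape with at most $\log^2n$ nodes.
\end{itemize}
For a junction $b$ put $\tilde Y_b=(d_b^+)^{-1}\sum_{f\in\cE^-(b)}X_T(f)$. Property (G1) implies
\begin{equation}\label{eq:mixed}
\sum_{t\ge T-1}\max_u\|P^t(u,\cdot)-\pi\|_{\mathrm{TV}}\le n^{-3},\qquad |X_T(f)-X(f)|\le n^{-1},\qquad|\tilde Y_b-Y_b|\le n^{-1/2}.
\end{equation}
The event $\cG$ holds whp. Indeed, (G1) follows from Theorem~\ref{thm:mix} with $\gamma=2$, from $\mathrm H\ge\log2$, and from the submultiplicativity of $\max_{u,v}\|P^t(u,\cdot)-P^t(v,\cdot)\|_{\mathrm{TV}}$. Lemma~\ref{lem:L2} gives $\E\sum_fX_T(f)^2\le Cm$, so (G2) follows from~\eqref{eq:mixed} and Markov's inequality. Property (G3) is Lemma~\ref{lem:bush}(c). On $\cG$, every thin vertex of positive mass is short.

\begin{lemma}\label{lem:couple}
Let $\sigma_0$ be small, and let $f_1,\dots,f_j$ be distinct heads unpaired in $\sigma_0$, with $j\le T$. Given $\sigma_0$, the graph can be coupled with independent copies $W_1,\dots,W_j$ of $W$ so that $\max_i|X_T(f_i)-W_i|\le n^{-c}$ with probability at least $1-n^{-c}$.
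\end{lemma}

\begin{proof}
Let $h=\lfloor\frac1{10}\log_Mn\rfloor$. Build $j$ independent trees as in Section~\ref{sec:W}, by giving each node an independent uniform tail and the degrees of the vertex of that tail. Since $\E\xi\le M$, their first $h$ generations contain at most $n^{1/4}$ nodes with probability $1-n^{-c}$. With probability $1-O(n^{-1/2})$, the first $n^{1/4}$ tails drawn lie at distinct vertices, none of which is touched by $\sigma_0$ or owns some $f_i$.

Use these tails to explore the in-neighbourhoods of $f_1,\dots,f_j$ in breadth-first order, redrawing a tail if it is already paired. On the two events above, $X_h(f_i)=W_i^{(h)}$ for all $i$. By Lemmas~\ref{lem:L2} and~\ref{lem:W}(a),
\[
\E\big[(X_T(f_i)-X_h(f_i))^2\mid\sigma_0\big]=\mu_T-\mu_h+O(n^{-c})=O(n^{-c}),
\]
and $\E(W_i-W_i^{(h)})^2=O(n^{-c})$. Chebyshev's inequality and a union bound finish the proof.
\end{proof}

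\subsection{A switching lemma}

The failure probability in Lemma~\ref{lem:couple} is too large for a union bound over the vertices. The next estimate is cruder, but it fails much more rarely. We prove it by the switching method~\cite{McKay}.

\begin{lemma}\label{lem:switch}
Let $\sigma_0$ have at most $\sqrt n$ pairs, and let $B$ be a set of $T$ heads unpaired in $\sigma_0$. Then
\[
\PP\Big(\cG,\ \sum_{e\in B}X(e)<\frac1{20T}\ \Big|\ \sigma_0\Big)\le n^{-2}.
\]
\end{lemma}

\begin{proof}
On this event, the stationary walk traverses $B$ within $T$ steps with probability less than $1/(20m)$. So the same is true from some starting vertex $u$. We fix $u$ and take a union bound at the end.

For a pairing $\sigma$, a set $S$ of heads and $f\in S$, let $h_\sigma(f,S)$ be the probability that the walk from $u$ traverses $S$ within $T$ steps and does so first at $f$. Put $h_\sigma(S)=\sum_{f\in S}h_\sigma(f,S)$. Let $\Omega$ be the set of pairings extending $\sigma_0$, and let
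\[
\Omega_u=\{\sigma\in\Omega\cap\cG:\ h_\sigma(B)<1/(20m)\}.
\]
It suffices to show that $|\Omega_u|\le n^{-3}|\Omega|$. Set $k=\lceil\log n\rceil$ and fix $\sigma\in\Omega_u$.

\emph{Choosing heads with large flow.} The heads with $X(f)\ge1/2$ carry total flow at least $m/2$. By (G2) and the Cauchy--Schwarz inequality, there are at least $m/(4\log n)$ of them. By~\eqref{eq:mixed}, each is traversed at step $T$ with probability at least $1/(3m)$. So there is a set $S_\sigma$ of at least $m/(5\log n)$ heads, outside $B$ and unpaired in $\sigma_0$, each with $h_\sigma(\{f\})\ge1/(3m)$.

Call $(f_1,\dots,f_k)\in S_\sigma^k$ \emph{separated} if its entries are distinct and $h_\sigma(f_i,\{f_1,\dots,f_k\})\ge1/(6m)$ for all $i$. Choose the tuple uniformly at random. The walk traverses at most $T$ heads in $T$ steps. So, given $f_i$, the probability that it traverses both $f_i$ and another entry has mean at most $kT\,h_\sigma(\{f_i\})/|S_\sigma|$. By Markov's inequality, the tuple fails to be separated with probability at most $(2k^2T+k^2)/|S_\sigma|\le1/2$.

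\emph{The switching.} Take a separated tuple, and write $A=\{f_1,\dots,f_k\}$. Take also a subset $\{e_1,\dots,e_k\}$ of $B$, listed according to a fixed order on $B$. For each $i$, exchange the tails paired with $e_i$ and $f_i$. This gives $\sigma'\in\Omega$.

The set of tails paired with $A\cup B$ is the same in $\sigma$ and $\sigma'$. So the two walks from $u$ can be run together until they first use such a tail. If the $\sigma$-walk then traverses $f_i$, the $\sigma'$-walk traverses $e_i$. Therefore
\[
h_{\sigma'}(e_i,B)\ge h_\sigma(f_i,A\cup B)\ge h_\sigma(f_i,A)-h_\sigma(B)>\frac1{10m}.
\]
Now let $e\in B\setminus\{e_1,\dots,e_k\}$. If the $\sigma'$-walk first meets $B$ at $e$, within $T$ steps, then by the same observation the $\sigma$-walk must first meet $A\cup B$ in $B$. Hence $h_{\sigma'}(e,B)\le h_\sigma(B)<1/(20m)$.

\emph{Counting.} It follows that $\sigma'$ determines $\{e_1,\dots,e_k\}$. Together with $(f_1,\dots,f_k)$ it then determines $\sigma$. Thus
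\[
|\Omega_u|\cdot\binom Tk\cdot\frac12\Big(\frac m{5\log n}\Big)^k\le|\Omega|\,m^k,
\]
and $|\Omega_u|/|\Omega|\le2(5k\log n/T)^k\le n^{-3}$.
\end{proof}

\subsection{Lower bound for \texorpdfstring{$\pimin$}{pi min}}

\begin{prop}\label{prop:junction}
Let $b$ be a junction, and let $\sigma_0$ be a small partial pairing that pairs no head of $b$.
\begin{enumerate}[\upshape(a)]
\item There is a constant $C_0$ such that, for all $z\ge0$,
\[
\PP\big(\cG,\ Y_b<e^{-z/\theta}\log^{-C_0}n\mid\sigma_0\big)\le(e^{-2z}+n^{-2})\log^{C_0}n .
\]
\item Under \textup{(B)}, $\PP(\cG,\ Y_b\le y\mid\sigma_0)\le C(y\wedge1)^{3\theta/2}+n^{-3/2}$ for all $y>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Run the balanced exploration with $\omega=T$. The items are unpaired heads, and we start with two heads of $b$. A step pairs the removed head with a uniform unpaired tail, at a vertex $u$ say. It is a loss if $u=b$, if $u$ is touched by $\sigma_0$, or if $u$ was found earlier. Otherwise, if $u$ is thin, it is a $d_u^+$-step and the head of $u$ becomes active. If $u$ is a junction, it is a split and two heads of $u$ become active. We abort at the second loss or after $T^2$ steps.

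Given the past, a step is a loss with probability at most $\varepsilon=CT^2/n$, and a split with probability at least $c$. Fewer than $T$ splits are needed to finish. So we abort with probability at most $(T^2\varepsilon)^2+e^{-cT^2}$.

Each $\ell$-step has conditional probability at most $(1+CT^2/n)p_\ell$, and each split at most $(1+CT^2/n)(1-\hnu)$. Hence a given sequence of at most $T^2$ outcomes without a loss has at most twice the probability that it has in Lemma~\ref{lem:bal}(b). For a sequence with one loss, we compare with the sequence obtained by erasing the loss. This gives an extra factor $\varepsilon$, and there are at most $T^2$ positions for the loss. By Lemma~\ref{lem:bal}, the probability of finishing with $U>u_T+z/\theta$ is at most
\[
2T^2e^{-2z}+2T^2\varepsilon\cdot Te^{-z}\le CT^5(e^{-2z}+n^{-2}).
\]

By~\eqref{eq:flow}, the sum of $e^{-\mathrm{level}(f)}X(f)$ over the active heads $f$ never increases, and it starts at a value at most $m\pi(b)\le MY_b$. If the exploration finishes with active set $B$, we therefore have
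\[
MY_b\ge e^{-U}\sum_{f\in B}X(f).
\]
Apply Lemma~\ref{lem:switch} to $B$ and the revealed pairing. Since $e^{u_T}\le\log^Cn$, this proves (a).

(b) Now $c\le\theta\le C$. By (a), the probability is at most $(y^{2\theta}+n^{-2})\log^Cn$ for all $y$. This suffices if $y\le\log^{-C_1}n$, for a large constant $C_1$. If $\log^{-C_1}n<y\le1$, apply Lemma~\ref{lem:couple} to two heads of $b$ and use~\eqref{eq:mixed}. The probability is then at most $\PP(W_1+W_2\le2My)+n^{-c}$, which is at most $Cy^{3\theta/2}$ by Lemma~\ref{lem:W}(b). The case $y>1$ is trivial.
\end{proof}

\begin{cor}\label{cor:count}
Assume \textup{(B)}. Let $y>0$, let $0<\delta\le\infty$, and let $J$ be a set of junctions. Then
\begin{align}
\E\big[|\{b\text{ junction}:m\pi(b)\le y\}|;\ \cG\big]&\le Cn(y\wedge1)^{3\theta/2}+n^{-1/2},\label{eq:cj}\\
\E\big[|\{v\text{ short}:b(v)\in J,\ Y_{b(v)}\le\delta,\ m\pi(v)\le y\}|;\ \cG\big]&\le C|J|(\delta\wedge1)^{\theta/2}y^\theta+Cn^{-1/2}.\label{eq:ct}
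\end{align}
\end{cor}

\begin{proof}
Since $Y_b\le m\pi(b)$, the first bound follows from Proposition~\ref{prop:junction}(b). For the second, reveal the backward path of $v$. By~\eqref{eq:factor}, the event requires $Y_{b(v)}\le\delta\wedge y\Pi_v$. Apply Proposition~\ref{prop:junction}(b) and then Lemma~\ref{lem:path}, and sum over $v$. It remains to note that, by Lemma~\ref{lem:bal}(b),
\[
\E\big(1\wedge\delta\wedge ye^L\big)^{3\theta/2}\le\int_0^{1\wedge\delta}\frac{3\theta}2\,t^{3\theta/2-1}(y/t)^\theta\,dt=3(1\wedge\delta)^{\theta/2}y^\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Under (B), apply Corollary~\ref{cor:count} with $\delta=\infty$ and with $J$ the set of all junctions. For fixed $x>0$ it gives
\[
\PP(m\pimin\le xn^{-1/\theta})\le Cx^\theta+o(1).
\]
This is the lower bound in (i).

For (ii), let $z=\log n+(C_0+1)\log\log n$ and $y=e^{-z/\theta}\log^{-C_0}n$, so that $y\ge n^{-1/\theta}\log^{-C}n$. By Proposition~\ref{prop:junction}(a), whp every junction has $m\pi(b)\ge y$. For a thin vertex $v$, the same proposition and Lemma~\ref{lem:path} give
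\[
\PP(\cG,\ 0<m\pi(v)<y)\le C\log^{C_0}n\,\Big(\E\big[1\wedge e^{-2(z-\theta L)}\big]+n^{-2}\Big).
\]
As $\theta L$ is dominated by a standard exponential, the expectation is at most $2e^{-z}$. So the right side is $o(1/n)$, and a union bound applies.
\end{proof}

\subsection{Upper bound for \texorpdfstring{$\pimin$}{pi min}}

Let $\cA$ be the set of tails at junctions of in-degree at most $\log n$. By (A), only $O(n/\log^2n)$ junctions have larger in-degree, so $|\cA|\ge cn$. For a tail $a\in\cA$ at $b$, write $Y_a=Y_b$ and $\tilde Y_a=\tilde Y_b$. Let $V_a$ have the law of $(W_1+\dots+W_{d_b^-})/d_b^+$. By~\eqref{eq:W},
\begin{equation}\label{eq:V}
\frac1m\sum_{a\in\cA}\PP(V_a\in\cdot)=\PP(W\in\cdot\,,\ 2\le\xi\le\log n).
\end{equation}

\begin{lemma}\label{lem:indep}
Fix $k$, and let $a_1,\dots,a_k\in\cA$ lie at distinct junctions. Condition their bushes to have given shapes with at most $\log^2n$ nodes. Then the graph can be coupled with independent $V_{a_1},\dots,V_{a_k}$ so that $\max_i|\tilde Y_{a_i}-V_{a_i}|\le n^{-c}$ with probability at least $1-n^{-c}$.
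\end{lemma}

\begin{proof}
Revealing the bushes gives a small partial pairing. By Lemma~\ref{lem:bush}(b), with probability $1-O(n^{-1/2})$ it leaves all heads of the $k$ junctions unpaired. There are at most $k\log n$ such heads, and we apply Lemma~\ref{lem:couple} to them.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
It suffices to show that whp $m\pimin\le K^2n^{-1/\theta}$, for an arbitrary sequence $K\to\infty$. By the previous proof, whp all junctions have positive mass. There are at least $cn$ of them, so whp $m\pimin\le C$. This settles the case $n^{1/\theta}\le K$.

Otherwise $y=n^{1/\theta}/K>1$ and $M^\theta=n^{o(1)}$, so~\eqref{eq:reg} applies. Let $Z$ be the number of $a\in\cA$ with a regular shape and $Q_a\ge y$. By Lemma~\ref{lem:bush}(a) and Lemma~\ref{lem:Q}(a),
\[
\E Z\sim|\cA|F(y)\ge c(K/M^2)^\theta\to\infty,\qquad \E Z(Z-1)\le(1+o(1))(\E Z)^2 .
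\]
So whp $Z\ge\E Z/2$. By Lemma~\ref{lem:indep}, \eqref{eq:V} and Markov's inequality, the expected number of these tails with $\tilde Y_a>K/2$ is at most
\[
2F(y)\sum_{a\in\cA}\big(\PP(V_a>K/3)+n^{-c}\big)\le2mF(y)(3/K+n^{-c})=o(\E Z).
\]
Thus whp some $a$ has $Q_a\ge y$ and $0<Y_a\le K$. By~\eqref{eq:factor}, $m\pimin\le K/y=K^2n^{-1/\theta}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:law}}

On $\{\bar\xi\ge2\}$ we have $\bar W\ge(\bar W_1+\bar W_2)/M$. So $\E[\bar W^{-\bth};\bar\xi\ge2]$ is finite by Lemma~\ref{lem:W}(b). The function $\chi$ is bounded, positive, and has countably many discontinuities, and $\bar W$ has no atoms. Hence $\Psi$ is positive and finite, and it is continuous by dominated convergence.

Fix $x>0$ and put $y=xm^{-1/\theta}$. In the lattice case we may pass to a subsequence along which $\log_ry$ converges modulo $1$, say to $\log_ry_*$. In the non-lattice case put $y_*=1$. Then $\Psi(y)\to\Psi(y_*)$, and we must show that
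\begin{equation}\label{eq:goal}
\PP(m\pimin>y)\to\exp\big(-x^{\bth}\Psi(y_*)\big).
\end{equation}
Fix $\delta\in(0,1)$. Let $Z$ be the number of $a\in\cA$ with a regular shape and $\delta<\tilde Y_a\le yQ_a$.

\emph{Step 1: $Z$ is asymptotically Poisson.} Only shapes with $Q\ge\delta/y$ contribute to $Z$. By Lemma~\ref{lem:Q}(a), their total probability under the law of $\cT$ is $O(1/n)$. By Lemma~\ref{lem:W}(c), conditioning on all summands of $V_a$ but the first,
\begin{equation}\label{eq:anti}
\sup_{a\in\cA}\,\sup_w\,\PP(|V_a-w|\le\varepsilon_n)\to0\qquad\text{whenever }\varepsilon_n\to0 .
\end{equation}
Fix $k$, tails $a_1,\dots,a_k\in\cA$ at distinct junctions, and regular shapes $\mathbf t_1,\dots,\mathbf t_k$. By Lemma~\ref{lem:indep} and~\eqref{eq:anti}, the conditional probability that all $k$ tails are counted in $Z$ is, uniformly,
\[
\prod_{i=1}^k\PP\big(\delta<V_{a_i}\le yQ(\mathbf t_i)\big)+o(1).
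\]
Sum over the contributing shapes using Lemma~\ref{lem:bush}(a), and then over the $O(n^k)$ tuples of tails. The error terms add up to $o(1)$. There are $O(n^{k-1})$ tuples with two tails at the same junction, and each contributes $O(n^{-k})$. By~\eqref{eq:reg} and~\eqref{eq:V}, removing the restrictions to regular shapes and to $\xi\le\log n$ costs another $o(1)$. So the $k$-th factorial moment of $Z$ is $\lambda_n^k+o(1)$, where
\[
\lambda_n=m\,\E\big[F(W/y);\ \xi\ge2,\ W>\delta\big]=x^\theta\,\E\big[W^{-\theta}g(W/y);\ \xi\ge2,\ W>\delta\big].
\]
By Lemma~\ref{lem:Q}(c) we may replace $g$ by $\chi$. By Lemma~\ref{lem:W}(c) and the continuous mapping theorem,
\[
\lambda_n\to\lambda(\delta):=x^{\bth}\,\E\big[\bar W^{-\bth}\chi(\bar W/y_*);\ \bar\xi\ge2,\ \bar W>\delta\big].
\]
The method of moments gives $\PP(Z=0)\to e^{-\lambda(\delta)}$.

\emph{Step 2: from $Z$ to $\pimin$.} Let $Z'$ be the number of $a\in\cA$ with $\delta<Y_a\le yQ_a$. On $\cG$, by~\eqref{eq:mixed}, a tail counted by only one of $Z$ and $Z'$ has $Q_a\ge\delta/y$, and either its shape is not regular or $\tilde Y_a$ is within $n^{-1/2}$ of $\delta$ or of $yQ_a$. The expected number of such tails on $\cG$ is $o(1)$, by Lemmas~\ref{lem:bush}(a) and~\ref{lem:indep} together with~\eqref{eq:reg} and~\eqref{eq:anti}. So whp $Z=Z'$.

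By~\eqref{eq:factor}, $Z'>0$ implies $m\pimin\le y$. Conversely, suppose that $\cG$ holds, $m\pimin\le y$ and $Z'=0$. Then the minimum is attained at a junction, or at a short vertex $v$ with $d^-_{b(v)}>\log n$, or at a short vertex $v$ with $Y_{b(v)}\le\delta$. By Corollary~\ref{cor:count}, these three events have probabilities $o(1)$, $o(1)$, and at most $C\delta^{\theta/2}x^\theta+o(1)$. Therefore
\[
\limsup_{n\to\infty}\big|\PP(m\pimin>y)-e^{-\lambda(\delta)}\big|\le C\delta^{\bth/2}x^{\bth}.
\]
As $\delta\to0$ we have $\lambda(\delta)\to x^{\bth}\Psi(y_*)$. This proves~\eqref{eq:goal}.\qed

\section{Applications}\label{sec:app}

\subsection{Hitting and cover times, and the proof of Theorem~\ref{thm:hit}}\label{sec:hit}

Assume (B) and put $y=n^{-1/\theta}$. Let $R_v=\sum_{t<T}P^t(v,v)\le T$, and for $v\in\cV_0$ let $H_v=\max_u\mathbf E_u\tau_v$. By the strong Markov property,
\[
\sum_{t<N}\big(P^t(v,v)-P^t(u,v)\big)=\mathbf E_u\sum_{(N-\tau_v)^+\le t<N}P^t(v,v).
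\]
On $\cG$, the right side tends to $\pi(v)\mathbf E_u\tau_v$ as $N\to\infty$. Also, the mean return time to $v$ is $1/\pi(v)$. With~\eqref{eq:mixed} we obtain, on $\cG$,
\begin{equation}\label{eq:H}
\frac1{\pi(v)}-1\le H_v\le\frac{R_v+2n^{-3}}{\pi(v)}\le\frac{2T}{\pi(v)} .
\end{equation}

\begin{lemma}\label{lem:return}
Whp, every $v$ with $0<m\pi(v)\le T^2y$ satisfies $R_v\le1+n^{-1/5}$.
\end{lemma}

\begin{proof}
Call $v$ \emph{deep} if it is short and $\Pi_v\ge n^{0.9/\theta}$. On $\cG$, a vertex with $0<m\pi(v)\le T^2y$ that is not deep is either a junction, or is short with $Y_{b(v)}\le T^2n^{-0.1/\theta}$. By Corollary~\ref{cor:count}, the expected number of these is at most $n^{-1/20}\log^Cn$. So it is enough to treat deep vertices.

Reveal the backward path of $v$, and suppose that $v$ is deep. To return to $v$, the walk must traverse a head of $b(v)$, and all these heads are still unpaired. Generate the walk together with the pairing. The probability of a return within $T$ steps is then at most $2T\Delta/m$, so the conditional mean of $R_v-1$ is at most $2T^2\Delta/m\le n^{-1/2}$. By Lemmas~\ref{lem:path} and~\ref{lem:bal}(b), the expected number of deep vertices is $O(n^{1/10})$. Hence $\E\sum_{v\text{ deep}}(R_v-1)=O(n^{-2/5})$, and Markov's inequality applies.
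\end{proof}

\emph{The hitting time.} By Theorem~\ref{thm:main}, whp $m\pimin\le Ty/2$. If $m\pi(v)>T^2y$, then~\eqref{eq:H} gives $H_v\le2m/(Ty)\le1/\pimin$. For all other $v\in\cV_0$, Lemma~\ref{lem:return} gives $H_v\le(1+o(1))/\pi(v)$. Together with the lower bound in~\eqref{eq:H}, this shows that $\thit\,\pimin\to1$ in probability. In particular $\thit=\Theta_\PP(m/y)$.

\emph{The cover time.} Since $\tcov\ge\thit$, only an upper bound is needed. Fix an integer $k$ with $k\ge3\theta$ for all large $n$. We have $\tau_v^k\le k!\sum_{0\le t_1\le\dots\le t_k}\ind_{\tau_v>t_k}$. Applying the Markov property at $t_{k-1},\dots,t_1$ gives Kac's bound $\mathbf E_u\tau_v^k\le k!\,H_v^k$. By Jensen's inequality,
\[
\tcov^k\le k!\sum_{v\in\cV_0}H_v^k .
\]
For $j\ge0$ let $N_j=|\{v:0<m\pi(v)\le2^jy\}|$. By Corollary~\ref{cor:count}, $\E[N_j;\cG]\le C2^{j\theta}$. Group the vertices by the dyadic range of $m\pi(v)/y$. By~\eqref{eq:H} and Lemma~\ref{lem:return}, whp
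\[
\Big(\frac ym\Big)^k\sum_{v\in\cV_0}H_v^k\le N_0\Big(\frac{y\,\thit}m\Big)^k+4^k\sum_{j\ge1}2^{-jk}N_j+(4T)^k\sum_{j:\,2^j>T^2}2^{-jk}N_j .
\]
The first term is $O_\PP(1)$. On $\cG$, the second has bounded mean, and the third has mean $O(T^{2\theta-k})=O(1)$. Hence $\tcov=O_\PP(m/y)$, which completes the proof of Theorem~\ref{thm:hit}.\qed

\subsection{Particular degree sequences}

\subsubsection{The \texorpdfstring{$r$}{r}-out digraph}

Fix an integer $r\ge2$. In the random $r$-out digraph, each of $n$ vertices sends $r$ edges to independent uniform vertices. This is the transition graph of a uniform random automaton. In this subsection, let $s>0$ solve $1-s=e^{-rs}$, and put
\[
\bth=\frac{rs-\log r}{\log r}.
\]
It was shown in~\cite{ABP} that whp $\pimin=n^{-1-1/\bth+o(1)}$. Let $\bar\xi$ be a Poisson variable of mean $rs$ conditioned to be positive, let $\bar\zeta=r$, and let $\Psi$ be the corresponding periodic function.

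\begin{cor}\label{cor:rout}
In the random $r$-out digraph, $1/\pimin$, $\thit$ and $\tcov$ are all $\Theta_\PP(n^{1+1/\bth})$. For every $x>0$,
\[
\PP\big((srn)^{1+1/\bth}\pimin>x\big)=\exp\Big(-x^{\bth}\,\Psi\big(x(srn)^{-1/\bth}\big)\Big)+o(1).
\]
The function $\Psi$ is not constant, and $n^{1+1/\bth}\pimin$ does not converge in distribution.
\end{cor}

\begin{proof}
Given its in-degrees, the graph is a directed configuration model. Whp all in-degrees are at most $\log n$. By the bounded differences inequality and the Poisson approximation of the binomial, whp their empirical law is within $n^{-1/3}$ of the Poisson law of mean $r$ in total variation. Such sequences satisfy (A), (B) and (C). Moreover, on $[0,1]$ the functions $G$ and $G'$ are within $O(n^{-1/4})$ of $e^{r(z-1)}$ and its derivative. The fixed point $1-s$ of $e^{r(z-1)}$ is simple, with derivative $r(1-s)=r^{-\bth}$. So the survival probability and the exponent of the degree sequence are $s+O(n^{-1/4})$ and $\bth+O(n^{-1/4})$. The first two claims now follow from Theorems~\ref{thm:main}, \ref{thm:law} and~\ref{thm:hit}.

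To show that $\Psi$ is not constant we use an analytic argument of the kind developed by Karlin and McGregor~\cite{KM}; see also Dubuc~\cite{Dubuc} for periodic factors in left tails. Suppose that $\Psi$ is constant. Splitting according to the first generation in which the tree branches,
\[
\PP(\bar W\le y)=\sum_{j\ge0}r^{-j\bth}\,\PP(\bar W\le r^jy,\ \bar\xi\ge2)=\frac{\E\big[r^{-\bth\max\{0,\lceil\log_r(\bar W/y)\rceil\}};\ \bar\xi\ge2\big]}{1-r^{-\bth}} .
\]
So $y^{-\bth}\PP(\bar W\le y)$ differs from $\Psi(y)/(\kappa(1-r^{-\bth}))$ by $O(\E[\bar W^{-\bth};\bar W\le y,\bar\xi\ge2])$, which tends to $0$ with $y$. It follows that $\varphi(u)=\E e^{-u\bar W}$ satisfies $u^{\bth}\varphi(u)\to\gamma$ as $u\to\infty$, for some $\gamma>0$.

Let $\bar G(z)=(e^{rsz}-1)/(e^{rs}-1)$ be the generating function of $\bar\xi$. We have $\varphi(ru)=\bar G(\varphi(u))$, $\bar G'(1)=r$ and $\bar G'(0)=r^{-\bth}$. We use Koenigs' theorem: near a fixed point whose multiplier has modulus different from $0$ and $1$, an analytic map is analytically conjugate to its linear part.

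At the fixed point $1$, this gives a function $\tilde\varphi(u)=1-u+O(u^2)$, analytic near $0$ and real on the real axis, with $\tilde\varphi(ru)=\bar G(\tilde\varphi(u))$. Since $\bar G$ is entire, this equation extends $\tilde\varphi$ to an entire function. As $\bar G$ is $r$-Lipschitz on $[0,1]$, for $u\ge0$ and large $j$ we have
\[
|\varphi(u)-\tilde\varphi(u)|\le r^j\,|\varphi(ur^{-j})-\tilde\varphi(ur^{-j})|=O(r^{-j}).
\]
Thus $\tilde\varphi=\varphi$ on $[0,\infty)$.

At the fixed point $0$, we get an analytic $K(z)=z+O(z^2)$ with $K(\bar G(z))=r^{-\bth}K(z)$. For large $u$, the quantity $u^{\bth}K(\varphi(u))$ is unchanged by $u\mapsto ru$ and tends to $\gamma$. So it equals $\gamma$. Hence
\[
\tilde\varphi(e^w)=K^{-1}(\gamma e^{-\bth w})
\]
for large real $w$, and by the identity theorem on a half-plane $\operatorname{Re}w>w_0$. Then the entire function $\tilde\varphi$ tends to $0$ at infinity, although $\tilde\varphi(0)=1$. This contradicts Liouville's theorem.

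Finally, $\log_r(x(srn)^{-1/\bth})$ tends to $-\infty$ with increments tending to $0$. So every residue modulo $1$ is a limit point, and the probability in the statement converges for no $x>0$.
\end{proof}

\subsubsection{A non-lattice example}

Take $n/4$ vertices of each of the degrees $(0,2)$, $(0,3)$, $(5,2)$ and $(5,3)$, as in~\cite[Section~6.2]{CP}. Here $\hnu\approx0.1811$, and~\eqref{eq:theta} reads
\[
\hnu\Big(\frac25\,2^\theta+\frac35\,3^\theta\Big)=1 .
\]
So $\theta\approx1.763$ and $1+1/\theta\approx1.567$, in agreement with the exponent found there by numerical optimisation. Since $\log3/\log2$ is irrational, $n^{1+1/\theta}\pimin$ converges to a Weibull law of shape $\theta$, and $\thit/n^{1+1/\theta}$ converges to a Fr\'echet law of the same shape.

\end{document}
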